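\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmrk}[thm]{Remark}
\newcommand{\bbc}{\mathbb C}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\bbn}{\mathbb N}
\newcommand{\bbr}{\mathbb R}
\newcommand{\bbt}{\mathbb T}
\newcommand{\cla}{\mathcal A}
\newcommand{\clb}{\mathcal B}
\newcommand{\cle}{\mathcal E}
\newcommand{\clh}{\mathcal H}
\newcommand{\cln}{\mathcal N}
\newcommand{\g}{\mathfrak g}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\ind}{index}

\begin{document}
\title{Equivariant spectral triples of minimal multiplicity\\
on $q$-deformed compact Lie groups}
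\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a simply connected simple compact Lie group of dimension $d$, and let $0<q<1$. We show that the $K$-homology classes of equivariant spectral triples on $G_q$ form an infinite cyclic group, and that each of them comes from an explicit $d$-summable triple on at most two copies of the $L_2$-space. The dimension cannot be lowered, and a single copy carries a nonzero class only when $G=SU(2)$. For the classical group we prove that the least number of copies carrying a $d$-summable equivariant triple with nonzero class is $2\lfloor d/2\rfloor$. On fewer copies, an equivariant triple with nonzero class is not $p$-summable for any $p<d+1$.
\end{abstract}
{\bf AMS Subject Classification No.:} 58B34, 46L87, 19K33\\
{\bf Keywords.} Spectral triples, quantum groups, $K$-homology.

\section{Introduction}

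The work of Drinfeld, Jimbo, Woronowicz and Soibelman attaches to a simply connected simple compact Lie group $G$ a family of compact quantum groups $G_q$. Since $G$ has an invariant Dirac operator, one expects $G_q$ to carry an equivariant spectral triple in the sense of Connes. A satisfactory one should have dimension $d=\dim G$ and a nontrivial pairing with $K$-theory.

Chakraborty and Pal (\cite{cp1}) found such triples for $SU_q(2)$, and found that no spinors are needed. They characterized the equivariant odd triples on the $L_2$-space of the Haar state, showed that the dimension is at least 3, and obtained every element of $K^1(C(SU_q(2)))$ from a triple of dimension 3. They also showed that on the $L_2$-space of classical $SU(2)$, a nontrivial sign forces the dimension to be at least 4. Connes (\cite{co}) worked out the local index formula for their triple, and an isospectral triple on two copies of the $L_2$-space was given in \cite{dlssv}.

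Less is known in higher rank. In \cite{cp2}, working with operators diagonal in the Gelfand--Tsetlin basis, Chakraborty and Pal showed that on the $L_2$-space of $SU_q(n)$, $n\geq3$, the sign must be trivial. They produced operators with nontrivial sign on several copies, and left open whether the $K$-homology classes are nonzero. Neshveyev and Tuset (\cite{nt1}, \cite{nt2}) then used a Drinfeld twist to deform the Dirac operator of every $G$, and proved that its class corresponds to the classical one. Their operator is isospectral and equivariant on both sides. It acts on $2^{\lfloor d/2\rfloor}$ copies of the $L_2$-space.

We keep the one-sided equivariance of \cite{cp1} and determine, for every $G$, which classes occur and how many copies they need. The classes form an infinite cyclic group, detected by a single index pairing. Each is represented by an explicit $d$-summable triple on at most \emph{two} copies of the $L_2$-space, and no equivariant triple has smaller dimension. If the rank is at least two, then on one copy the sign is always trivial; no assumption on a diagonalizing basis is made. These statements make up theorem~\ref{main}. In the last section we show that the small multiplicity is a quantum effect in every rank: for $q=1$ the least number of copies is $2\lfloor d/2\rfloor$ (theorem~\ref{classical}). Thus for $E_8$, where spinors take $2^{124}$ copies, the minimum is $248$ when $q=1$ and $2$ when $q<1$.

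The construction uses no twist. It rests on the fact that, far from the walls of the Weyl chamber, the projection onto highest weight vectors almost commutes with the algebra. In rank one this is the projection that gives the sign in \cite{cp1}. Asymptotics of this kind along rays of weights are conjectured by Bhattacharjee, Giselsson and Neshveyev (\cite{bgn}) in their study of subproduct systems, and verified there for $SU(n)$ when the ray is regular or spanned by the first fundamental weight. Proposition~\ref{units} gives the estimate we need for all $G$.

We assume $0<q<1$ unless the value $q=1$ is explicitly allowed.

\section{Preliminaries}

Let $r$ be the rank of $G$ and $m$ the number of positive roots, so that $d=r+2m$. Write $\alpha_i$ for the simple roots, $\omega_i$ for the fundamental weights and $\rho=\sum\omega_i$. Short roots have $(\alpha,\alpha)=2$, and $q_i=q^{(\alpha_i,\alpha_i)/2}$. We identify the weight $\lambda=\sum\lambda_i\omega_i$ with a point of $\bbz^r$, of Euclidean norm $|\lambda|$. For $\lambda$ dominant, that is, in $\bbn^r$, put
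\[
\ell(\lambda)=\sum_i\lambda_i,\qquad \delta(\lambda)=\min_i\lambda_i .
\]
The letters $c$ and $C$ denote positive constants that may change from line to line.

The algebra $U_q\g$ has the usual generators $E_i,F_i,K_i^{\pm1}$ and relations (\cite{ja}), and we take
\[
\Delta(K_i)=K_i\ot K_i,\quad \Delta(E_i)=E_i\ot K_i+1\ot E_i,\quad K_i^*=K_i,\quad E_i^*=K_iF_i .
\]
A \emph{module} is a finite dimensional $*$-representation spanned by weight vectors, $K_i$ acting in weight $\mu$ as $q^{(\mu,\alpha_i)}$. Let $V_\lambda$ be the irreducible module of highest weight $\lambda$, with highest and lowest weight unit vectors $v_\lambda$ and $v_\lambda^-$. Weights and fusion rules are those of $G$. In particular, the representation ring $\mathcal R$ is the polynomial ring on the $V_{\omega_i}$. Each irreducible summand of $V\ot V_\lambda$ has highest weight $\lambda+\mu$ with $\mu$ a weight of $V$, and for $\delta(\lambda)$ large there are exactly $\dim V$ summands. Weyl's formula gives
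\begin{equation}\label{growth}
ck^d\leq\sum_{\ell(\lambda)\leq k}(\dim V_\lambda)^2\leq Ck^d\qquad(k\geq1).
\end{equation}

The matrix coefficients $u^V(\eta,\zeta)=\langle\eta,\,\cdot\,\zeta\rangle$ span a Hopf $*$-algebra $\cla_f$, in which
\[
u^V(\eta,\zeta)\,u^{V'}(\eta',\zeta')=u^{V\ot V'}(\eta\ot\eta',\zeta\ot\zeta').
\]
The coefficients in an orthonormal basis form a unitary $u^V\in\mathrm{End}(V)\ot\cla_f$. We write $u^\lambda$ when $V=V_\lambda$. Let $\clh$ be the GNS space of the Haar state $h$, with cyclic vector $\Omega$, and let $\cla=C(G_q)$ be the closure of $\cla_f$ acting on it. The state $h$ is faithful on $\cla$. By the orthogonality relations,
\[
\clh=\bigoplus_\lambda\clh_\lambda,\qquad \clh_\lambda\cong\overline{V_\lambda}\ot V_\lambda,\qquad u^\lambda(\eta,\zeta)\Omega\leftrightarrow\bar\eta\ot\zeta .
\]
The second factor has its given inner product. On the first, the inner product is rescaled on each weight space, and the weight spaces remain orthogonal.

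We will use the following three known results.

\medskip\noindent
{\bf (A)} (\cite{ja}, 6.15--6.17 and 8.30.) Let $U^-_\beta$ be the span of the monomials in the $F_i$ of weight $-\beta$. There are linear maps $\partial_i,\partial_i':U^-_\beta\to U^-_{\beta-\alpha_i}$ with
\[
E_iy-yE_i=(q_i-q_i^{-1})^{-1}\bigl(K_i\,\partial_i(y)-\partial'_i(y)K_i^{-1}\bigr).
\]
For $\beta\neq0$ the $\partial_i'$ have no common kernel on $U^-_\beta$. This expresses the nondegeneracy of the pairing between $U^-$ and $U^+$ when $q$ is not a root of unity.

\medskip\noindent
{\bf (B)} (Soibelman; see \cite{ks}, chapter~3, and \cite{ry}.) Put $a_\lambda=u^\lambda(v_\lambda^-,v_\lambda)$. The irreducible representations of $\cla$ on $\ell_2(\bbn^m)$ attached to the longest element of the Weyl group form a faithful family. In each of them every $a_\lambda$ is diagonal, and its entry at $(n_1,\ldots,n_m)$ has modulus $\|a_\lambda\|\,q^{\sum_jn_j(\lambda,\beta_j)}$, where $\beta_1,\ldots,\beta_m$ are the positive roots.

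\medskip\noindent
{\bf (C)} With the product $y\cdot x=\Delta^*(y\boxtimes x)$, the $K$-homology $K^*(\cla)$ is isomorphic to the Pontryagin ring $K_*(G)$ (Yamashita, \cite{ya}). By Hodgkin's theorem (\cite{ho}), this is an exterior algebra over $\bbz$ on $r$ odd generators.

\medskip
For Fredholm modules and index pairings we refer to \cite{hr}. Degrees of $K$-groups are read modulo~2.

\section{Equivariant spectral triples}

In this section we first find the restrictions that equivariance places on a spectral triple, and then construct our examples. Up to and including theorem~\ref{sign}, the value $q=1$ is allowed.

An operator on $\clh\ot\bbc^N$ is {\bf equivariant} if it commutes with the left regular representation. That representation acts through the factors $\overline{V_\lambda}$, irreducibly and inequivalently. So an equivariant operator $T$ is a family of operators $T_\lambda$ on $V_\lambda\ot\bbc^N$. An {\bf equivariant spectral triple of multiplicity $N$} is given by a self-adjoint equivariant $D$ on $\clh\ot\bbc^N$ with compact resolvent and bounded commutators with $\cla_f$. In the even case there is also an equivariant grading, commuting with $\cla$ and anticommuting with $D$.

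As in \cite{cp1}, $D$ is {\bf $p$-summable} if $(1+|D|)^{-p}$ is in the Dixmier ideal. Let $\cln_D(s)$ be the number of eigenvalues of $D$ in $[-s,s]$. Then $\cln_D(s)=O(s^p)$ implies $p$-summability, while $\cln_D(s)\geq cs^p$ for large $s$ rules out every smaller exponent.

Decomposing a module $V$ into irreducibles, we get from an equivariant $T$ an operator $T_V$ on $V\ot\bbc^N$. Put
\[
\nabla_VT(\lambda)=\|T_{V\ot V_\lambda}-1\ot T_\lambda\|.
\]
This satisfies the product rule
\begin{equation}\label{leibniz}
\nabla_V(TT')(\lambda)\leq\nabla_VT(\lambda)\,\|T'_\lambda\|+\|T_{V\ot V_\lambda}\|\,\nabla_VT'(\lambda).
\end{equation}
It also measures commutators, by a standard computation (compare \cite{nt1}, section~3). If $(w_i)$ is an orthonormal basis of $V$, then
\[
u^V\bigl(w\ot u^\lambda(\eta,\zeta)\Omega\bigr)=\sum_iw_i\ot u^{V\ot V_\lambda}(w_i\ot\eta,w\ot\zeta)\Omega .
\]
Since $T$ acts on the second argument of a matrix coefficient, we obtain
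\begin{equation}\label{comm}
(u^V)^*[1\ot T,u^V]=\bigoplus_\lambda 1_{\overline{V_\lambda}}\ot\bigl(T_{V\ot V_\lambda}-1\ot T_\lambda\bigr).
\end{equation}
Taking $\lambda=0$, we see that an equivariant operator commuting with $\cla$ is a constant $N\times N$ matrix. This applies to gradings, so there are no even triples of multiplicity one.

Say that a bounded operator has \emph{finite propagation} if, for some $C$, it maps each $\clh_\lambda$ into the sum of the $\clh_\nu$ with $|\nu-\lambda|\leq C$. The norm closure $\clb$ of these operators contains $\cla$ and all bounded equivariant operators. We note that
\begin{equation}\label{cpt}
Y\in\clb\ \mbox{ is compact if and only if }\ \|Y|_{\clh_\lambda}\|\to0\mbox{ as }\lambda\to\infty .
\end{equation}
Necessity is clear. For sufficiency let $t\in\bbt^r$ act on $\clh_\lambda$ by $t^\lambda$. Conjugation by this action is norm continuous on $\clb$. Each Fourier component of $Y$ is a direct sum of blocks $\clh_\lambda\to\clh_{\lambda+\kappa}$ with norms tending to zero, so is compact, and $Y$ is the limit of its Fej\'er means.

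\begin{ppsn}\label{char}
A self-adjoint equivariant $D$ gives a spectral triple if and only if the functions $\nabla_{V_{\omega_i}}D$ are bounded and the least singular value of $D_\lambda$ tends to infinity. In that case $\|D_\lambda\|\leq C(1+\ell(\lambda))$, and $D$ is not $p$-summable for any $p<d$.
\end{ppsn}
\begin{proof}
The coefficients of the $V_{\omega_i}$ generate the algebra $\cla_f$, so the first statement follows from (\ref{comm}). Since $V_{\lambda+\omega_i}\subset V_{\omega_i}\ot V_\lambda$, we have $\|D_{\lambda+\omega_i}\|\leq\|D_\lambda\|+C$. This gives the linear bound, as in \cite{cp1}, and then $\cln_D(s)\geq cs^d$ for large $s$ by (\ref{growth}).
\end{proof}

Next we look at the sign. In \cite{cp1} and \cite{cp2} it is studied by joining eigenvectors with paths. We count dimensions instead, which needs no knowledge of the eigenvectors.

\begin{thm}\label{sign}
Let $r\geq2$, and let $D$ give an equivariant spectral triple of multiplicity $N$. There is an integer $k$ such that, for all but finitely many $\lambda$, $D_\lambda$ has exactly $k\dim V_\lambda$ positive eigenvalues. In particular, if $N=1$, then $\sgn D$ differs from $I$ or $-I$ by an operator of finite rank.
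\end{thm}
\begin{proof}
The projection $P=\chi_{(0,\infty)}(D)$ is equivariant and has compact commutators with $\cla$. By (\ref{comm}), $\nabla_{V_{\omega_i}}P(\lambda)<1$ for all but finitely many $\lambda$. For these $\lambda$, the projections $P_{V_{\omega_i}\ot V_\lambda}$ and $1\ot P_\lambda$ have the same rank.

Make $\mathcal R'=\mathrm{Hom}(\mathcal R,\bbz)$ an $\mathcal R$-module by $(x\phi)(y)=\phi(xy)$. Send $x\in\mathcal R$ to the functional whose value at $y$ is the multiplicity of the trivial module in $xy$. This identifies $\mathcal R$ with the submodule of functionals vanishing on all but finitely many $V_\lambda$.

Let $\phi(V)=\mathrm{rank}\,P_V$, and put $x_i=[V_{\omega_i}]-\dim V_{\omega_i}$, so that $\mathcal R=\bbz[x_1,\ldots,x_r]$. The first paragraph says that $y_i=x_i\phi$ lies in $\mathcal R$. Clearly $x_1y_i=x_iy_1$. The case $i=2$ shows that $y_1=x_1y$ for some $y\in\mathcal R$, and then $y_i=x_iy$ for all $i$. Thus $\phi-y$ vanishes on the ideal $(x_1,\ldots,x_r)$, which is the kernel of $\dim:\mathcal R\to\bbz$. Hence $\phi=y+k\dim$ with $k\in\bbz$. If $N=1$, then $k$ is $0$ or $1$.
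\end{proof}

We return to $q<1$ and prepare for the construction. Let $V_\lambda^{(k)}$ be the sum of the weight spaces of $V_\lambda$ of weights $\lambda-\beta$, with $\beta$ of height at most $k$. The idea of the next lemma, that $E_i$ tends to $\partial_i'$ for large highest weight, is familiar from the theory of crystal bases (\cite{ka}).

\begin{lmma}\label{gap}
Fix $k\in\bbn$.
\begin{enumerate}
\item $E_i$ and $E_i^*$ are bounded on $V_\lambda^{(k)}$ uniformly in $\lambda$, and $\|(E_1^*)^kv_\lambda\|=c_k+O(q^{\lambda_1})$ for a constant $c_k>0$.
\item There is $c>0$ such that, for $\delta(\lambda)$ large, $\sum_i\|E_i\zeta\|^2\geq c\|\zeta\|^2$ for all $\zeta\in V_\lambda^{(k)}$ orthogonal to $v_\lambda$.
\end{enumerate}
\end{lmma}
\begin{proof}
On the vector $j$ steps below the top of an $\alpha_i$-string of dimension $n+1$, the operator $E_i^*E_i=K_iF_iE_i$ acts by
\[
q_i^{-2j-1}(1-q_i^{2j})(1-q_i^{2(n-j+1)})(q_i^{-1}-q_i)^{-2}.
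\]
In $V_\lambda^{(k)}$ we have $j\leq k$, which bounds $E_i$. As $E_i^*$ maps $V_\lambda^{(k)}$ to $V_\lambda^{(k+1)}$, it is bounded too. For $\lambda_1\geq k$, $\|(E_1^*)^kv_\lambda\|^2$ is the product of these numbers over $1\leq j\leq k$, with $i=1$ and $n=\lambda_1$. This proves part~1.

For part~2 it is enough to treat one weight $\lambda-\beta$, $\beta\neq0$. Fix norms $|\cdot|$ on the finite dimensional spaces $U^-_\beta$. The map $\iota_\lambda(y)=q^{(\lambda,\beta)}yv_\lambda$ takes $U^-_\beta$ onto the weight space. It sends $F_{i_1}\cdots F_{i_j}$ to a multiple of $E_{i_1}^*\cdots E_{i_j}^*v_\lambda$, with a factor independent of $\lambda$. So $\|\iota_\lambda(y)\|\leq C|y|$ by part~1. From (A),
\[
E_i\iota_\lambda(y)=(q_i^{-1}-q_i)^{-1}\,\iota_\lambda\bigl(\partial_i'(y)-q^{(2\lambda-\beta+\alpha_i,\alpha_i)}\partial_i(y)\bigr).
\]
We claim that $\|\iota_\lambda(y)\|\geq c|y|$ for $\delta(\lambda)$ large. This is trivial for $\beta=0$. If it holds at smaller heights, then the last formula and (A) give
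\[
\max_i\|E_i\iota_\lambda(y)\|\geq c\max_i|\partial_i'(y)|-Cq^{2\delta(\lambda)}|y|\geq c'|y|
\]
for $\delta(\lambda)$ large. Since the $E_i$ are uniformly bounded, the claim follows for $\beta$. The same inequality, together with $\|\iota_\lambda(y)\|\leq C|y|$, proves part~2.
\end{proof}

Fix $n\geq1$. For $\lambda_1\geq n$ and $0\leq j<n$, let $v_{\lambda,j}$ be the normalization of $(E_1^*)^jv_\lambda$. These vectors are orthonormal. Define equivariant operators $p_{jl}$ on $\clh$ by
\[
(p_{jl})_\lambda=|v_{\lambda,j}\rangle\langle v_{\lambda,l}|\quad\mbox{if }\lambda_1\geq n,\qquad (p_{jl})_\lambda=0\quad\mbox{otherwise}.
\]
They form a system of $n\times n$ matrix units.

\begin{ppsn}\label{units}
For every module $V$, $\nabla_Vp_{jl}(\lambda)=O(q^{\delta(\lambda)})$.
\end{ppsn}
\begin{proof}
We may assume that $\delta(\lambda)$ is large. Then $Q=(p_{00})_{V\ot V_\lambda}$ is the projection onto the joint kernel of the $\Delta(E_i)$, and has rank $\dim V$. So has $Q'=1\ot(p_{00})_\lambda$. Both ranges lie in $V\ot V_\lambda^{(k)}$, with $k$ depending only on $V$. On $V_\lambda^{(k+n)}$ the $K_i$ have norm $O(q^{\delta(\lambda)})$. If $x$ is a unit vector in the range of $Q$, then
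\[
\|(1\ot E_i)x\|=\|(E_i\ot K_i)x\|=O(q^{\delta(\lambda)}).
\]
By lemma~\ref{gap}(2), $\|(1-Q')Q\|=O(q^{\delta(\lambda)})$. For projections of equal finite rank this norm is $\|Q-Q'\|$. This settles $j=l=0$.

By lemma~\ref{gap}(1), applied to each summand of $V\ot V_\lambda$,
\[
(p_{j0})_{V\ot V_\lambda}=c_j^{-1}\Delta(E_1^*)^jQ+O(q^{\delta(\lambda)}).
\]
On $V\ot V_\lambda^{(k+n)}$, the operator $\Delta(E_1^*)=E_1^*\ot K_1+1\ot E_1^*$ is uniformly bounded and within $O(q^{\delta(\lambda)})$ of $1\ot E_1^*$. So, up to errors of this order, the right side equals $c_j^{-1}(1\ot E_1^*)^jQ'$, and hence $1\ot(p_{j0})_\lambda$. Finally $p_{jl}=p_{j0}p_{l0}^*$.
\end{proof}

Thus there is room for a spinor module near the top of $V_\lambda$, provided $\lambda$ stays away from the walls. Let $r\geq2$ and $n=2^{\lfloor r/2\rfloor-1}$. Let $\Sigma$ be the unit sphere of $\bbr^r$ and $\Sigma_+$ the open subset where all coordinates are positive. Let $\gamma_1,\ldots,\gamma_r$ be anticommuting self-adjoint unitaries on the spinor space $\bbc^{2n}$, and put $\gamma(x)=\sum x_i\gamma_i$. Fix $x_0\in\Sigma$, and identify $\bbc^{2n}$ with $\bbc^n\ot\bbc^2$ in such a way that
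\[
\gamma(x_0)=1\ot\eps,\qquad\eps=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
and, for even $r$, the spinor grading is $1\ot\mathrm{diag}(1,-1)$.

Let $\varphi:\Sigma\to\Sigma$ be a smooth map equal to $x_0$ outside a compact subset of $\Sigma_+$. Such maps exist in every degree. Write $\gamma\circ\varphi-1\ot\eps$ as an $n\times n$ matrix with entries $f_{jl}\in C_c^\infty(\Sigma_+,M_2)$. Define equivariant operators $S$ and $D_\varphi$ on $\clh\ot\bbc^2$ by
\begin{equation}\label{dirac}
S_\lambda=1\ot\eps+\sum_{j,l}(p_{jl})_\lambda\ot f_{jl}(\lambda/|\lambda|),\qquad (D_\varphi)_\lambda=(1+\ell(\lambda))\,S_\lambda ,
\end{equation}
the sum being zero at $\lambda=0$.

\begin{thm}\label{exist}
The operator $D_\varphi$ gives a $d$-summable equivariant spectral triple of multiplicity two, of the same parity as $r$.
\end{thm}
\begin{proof}
On the span of the $v_{\lambda,j}\ot\bbc^2$, $S_\lambda$ is $\gamma(\varphi(\lambda/|\lambda|))$, and on the complement it is $1\ot\eps$. So $S$ is a self-adjoint unitary, and for even $r$ it anticommutes with $\mathrm{diag}(1,-1)$. Hence $|D_\varphi|=1+\ell$, and $d$-summability follows from (\ref{growth}).

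When $\lambda$ moves by a bounded amount, $f_{jl}(\lambda/|\lambda|)$ changes by $O(|\lambda|^{-1})$. Where it is nonzero, $\delta(\lambda)\geq c|\lambda|$. By (\ref{leibniz}) and proposition~\ref{units},
\begin{equation}\label{decay}
\nabla_VS(\lambda)=O(q^{c|\lambda|})+O(|\lambda|^{-1})=O(|\lambda|^{-1}).
\end{equation}
As $\nabla_V\ell$ is bounded, (\ref{leibniz}) shows that $\nabla_VD_\varphi$ is bounded. Now apply proposition~\ref{char}.
\end{proof}

\begin{rmrk}
The triple is regular, because $a$ and $[D_\varphi,a]$ have finite propagation for $a\in\cla_f$, and the commutator with $\ell$ preserves the class of such operators. For $SU_q(3)$ one has $n=1$, and the off-diagonal entry of $S$ is very simple. It multiplies $v_\lambda$ by a phase that winds $\pm\deg\varphi$ times as $\lambda$ passes from one wall to the other, and it fixes all other weight vectors.
\end{rmrk}

\section{Nontriviality of the Chern character}

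In this section we compute the class of $D_\varphi$. The plan is to map the functions on an $r$-torus into a corner of $\cla$, and to show that on this corner $S$ behaves like the sign of a Dirac operator of the torus.

By (B), the elements $b_i=a_{\omega_i}/\|a_{\omega_i}\|$ are commuting normal contractions. Put $b^\lambda=\prod b_i^{\lambda_i}$ and $b=b^\rho$. The vectors $v_\lambda\ot v_\mu$ and $v^-_\lambda\ot v^-_\mu$ are the highest and lowest weight vectors of $V_{\lambda+\mu}\subset V_\lambda\ot V_\mu$, so $b^\lambda$ is a nonzero multiple of $a_\lambda$. Again by (B), $e=\chi_{\{1\}}(b^*b)$ is a nonzero projection in $\cla$, we have $\|b(1-e)\|\leq q$, and the $z_i=b_ie$ are commuting unitaries of $e\cla e$. They define a homomorphism
\[
\vartheta:C(\bbt^r)\to\cla,\qquad\vartheta(1)=e.
\]
Let $\mathbf b\in K_r(C(\bbt^r))$ be the Bott element, with the sign chosen so that it pairs to $1$ with the Dirac operator of the torus. Define
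\[
\deg x=\langle\vartheta_*\mathbf b,x\rangle,\qquad x\in K^r(\cla).
\]
For $r=1$, $\vartheta_*\mathbf b$ is, up to sign, the generator of $K_1(\cla)$ used in \cite{cp1}.

\begin{thm}\label{index}
For $r\geq2$, $\deg[D_\varphi]=\deg\varphi$.
\end{thm}

The proof needs two lemmas. Let $\psi_\lambda=b^\lambda\Omega/\|b^\lambda\Omega\|\in\clh_\lambda$, and for $\kappa\in\bbz^r$ let $z^\kappa\in e\cla e$ be the corresponding monomial.

\begin{lmma}\label{corner}
\begin{enumerate}
\item If $\eta\perp v_\lambda^-$, then $e\,u^\lambda(\eta,v_\lambda)=0$.
\item For each $\kappa$, $\|z^\kappa\psi_\lambda-\psi_{\lambda+\kappa}\|\to0$ as $\delta(\lambda)\to\infty$.
\end{enumerate}
\end{lmma}
\begin{proof}
We may assume that $\eta$ is a weight vector, whose weight exceeds the lowest by $\beta\neq0$. Let $J:V_{\lambda+\rho}\to V_\rho\ot V_\lambda$ and $J':V_{\lambda+\rho}\to V_\lambda\ot V_\rho$ be the isometric intertwiners sending $v^-_{\lambda+\rho}$ to the product of the lowest weight vectors. If $E$ is a monomial in the $E_i$ of weight $\beta$, the formula for $\Delta(E_i)$ gives
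\begin{align*}
\langle JEv^-_{\lambda+\rho},v_\rho^-\ot\eta\rangle&=\langle Ev_\lambda^-,\eta\rangle,\\
\langle J'Ev^-_{\lambda+\rho},\eta\ot v_\rho^-\rangle&=q^{-(\beta,\rho)}\langle Ev_\lambda^-,\eta\rangle .
\end{align*}
Hence $J^*(v_\rho^-\ot\eta)=q^{(\beta,\rho)}J'^*(\eta\ot v_\rho^-)$. The vectors $J^*(v_\rho\ot v_\lambda)$ and $J'^*(v_\lambda\ot v_\rho)$ agree up to a phase. So for $x=u^\lambda(\eta,v_\lambda)$ we have $bx=q^{(\beta,\rho)}xb$ up to a phase. Since $(\beta,\rho)\geq1$, it follows that $\|ex\|=\|eb^kx\|\leq q^k\|x\|$ for every $k$. This proves part~1.

As $b^\lambda$ is $b^{\delta(\lambda)}$ times a contraction, $\|b^\lambda-z^\lambda\|=\|b^\lambda(1-e)\|\leq q^{\delta(\lambda)}$. Also $\|z^\lambda\Omega\|^2=h(e)>0$. Thus $\psi_\lambda=h(e)^{-1/2}z^\lambda\Omega+O(q^{\delta(\lambda)})$, which gives part~2.
\end{proof}

Let $\clh'=\ell_2(\bbz^r)\ot\bbc^n$, on which $C(\bbt^r)$ acts through the shifts. For $f\in C_0(\Sigma_+,M_n)$, extended by zero to $\Sigma$, let $\Phi'(f)$ be multiplication by $f(\lambda/|\lambda|)$ on $\clh'$ (zero at the origin). Let $\Phi(f)$ be the equivariant operator on $\clh$ with
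\[
\Phi(f)_\lambda=\sum_{j,l}f_{jl}(\lambda/|\lambda|)\,(p_{jl})_\lambda .
\]
Both are $*$-homomorphisms. Modulo compact operators, $\Phi'(f)$ commutes with $C(\bbt^r)$ and $\Phi(f)$ commutes with $\cla$. The latter follows for smooth compactly supported $f$ as in (\ref{decay}), and in general by density. Let $W:\clh'\to\clh$ be the partial isometry sending the basis vector indexed by $(\lambda,j)$ to $p_{j0}\psi_\lambda$ if $\lambda\in\bbn^r$, and to zero otherwise.

\begin{lmma}\label{torus}
For $g\in C(\bbt^r)$ and $f\in C_0(\Sigma_+,M_n)$, the operators
\[
\Phi'(f)(1-W^*W)\quad\mbox{and}\quad\vartheta(g)\Phi(f)-Wg\Phi'(f)W^*
\]
are compact.
\end{lmma}
\begin{proof}
If $\lambda\to\infty$ in $\bbn^r$ with $\delta(\lambda)$ bounded, then $f(\lambda/|\lambda|)\to0$. This proves the first assertion. For the second, we may assume that $g$ is a monomial, with $\vartheta(g)=z^\kappa$, and that only the $(j,l)$ entry of $f$ is nonzero. By (\ref{cpt}) and the observation just made, it suffices to examine unit vectors $y\in\clh_\lambda$ as $\delta(\lambda)\to\infty$.

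The vector $p_{0l}y$ lies in $\overline{V_\lambda}\ot v_\lambda$. So it has an orthogonal decomposition
\[
p_{0l}y=s\psi_\lambda+u^\lambda(\eta,v_\lambda)\Omega,\qquad s=\langle p_{l0}\psi_\lambda,y\rangle,\quad\eta\perp v_\lambda^- .
\]
By proposition~\ref{units}, (\ref{comm}) and density, $\|[a,p_{j0}]|_{\clh_\lambda}\|\to0$ for every $a\in\cla$. With lemma~\ref{corner}, this gives
\[
z^\kappa p_{jl}y=p_{j0}z^\kappa p_{0l}y+o(1)=s\,p_{j0}\psi_{\lambda+\kappa}+o(1),
\]
uniformly in $y$. After multiplication by $f_{jl}(\lambda/|\lambda|)$, the left side is $\vartheta(g)\Phi(f)y$ and the main term on the right is $Wg\Phi'(f)W^*y$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{index}]
The formulas $\tau(g\ot f)=\vartheta(g)\Phi(f)$ and $\tau'(g\ot f)=g\Phi'(f)$ define homomorphisms from $\mathcal C=C(\bbt^r)\ot C_0(\Sigma_+,M_n)$ to the Calkin algebras of $\clh$ and $\clh'$. By lemma~\ref{torus}, $\tau(y)=W\tau'(y)W^*$ and $\tau'(y)W^*W=\tau'(y)$. Since $1+YZ$ and $1+ZY$ are Fredholm together and have the same index,
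\begin{equation}\label{same}
\ind(1+\tau(y))=\ind(1+\tau'(y))
\end{equation}
for every matrix $y$ over $\mathcal C$ such that $1+y$ is invertible.

Put $\sigma=\gamma\circ\varphi$, and let $S'$ be multiplication by $\sigma(\lambda/|\lambda|)$ on $\clh'\ot\bbc^2$ (and by $\eps$ at the origin). Then $S-\eps=\Phi(\sigma-\eps)$ and $S'-\eps=\Phi'(\sigma-\eps)$. We claim that $\vartheta^*[S]$ and $[S']$ have the same pairing with $K_r(C(\bbt^r))$.

For even $r$, let $\sigma_+$ be the unitary off-diagonal entry of $\sigma$. The two pairings with a projection $g$ are the two sides of (\ref{same}) for $y=g\ot(\sigma_+-1)$.

For odd $r$, let $g$ be a unitary, and put $p=(1+\sigma)/2$ and $p_\infty=(1+\eps)/2$. The first pairing is the index of $1+\vartheta(g-1)(1+S)/2$. Multiplying on the right by the invertible operator $1+\vartheta(g^*-1)p_\infty$, we get $1+\tau(y)$ modulo compacts, where
\[
y=(g-1)(p-p_\infty)\bigl(1+(g^*-1)p_\infty\bigr).
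\]
The same computation for $S'$ gives $1+\tau'(y)$. This proves the claim.

It remains to find $\langle\mathbf b,[S']\rangle$. This number is defined for any continuous symbol $\sigma$ on $\Sigma$ with values in self-adjoint unitaries, odd if $r$ is even. It is additive, homotopy invariant and zero on constants. So it defines a homomorphism on the reduced group $\widetilde K^{r-1}(\Sigma)\cong\bbz$. Its value at $\gamma$, the symbol of the Dirac operator, is $1$. Composition with $\varphi$ acts on this group as multiplication by $\deg\varphi$.
\end{proof}

To see that there are no other classes, we use equivariance once more.

\begin{ppsn}\label{integral}
If $x$ is the class of an equivariant spectral triple, then $y\cdot x=0$ for all $y\in K^1(\cla)$.
\end{ppsn}
\begin{proof}
The left regular representation is the unitary $U(a'\ot a\Omega)=\Delta(a)(a'\ot\Omega)$ of the Hilbert $\cla$-module $\cla\ot\clh$. It satisfies $U(1\ot a)U^*=\Delta(a)$ and commutes with $1\ot\sgn D$. The element $\Delta^*(1_\cla\boxtimes x)$ of $KK_*(\cla,\cla)$ is represented by $(\cla\ot\clh\ot\bbc^N,\Delta,1\ot\sgn D)$. Conjugating by $U$, we see that it equals $x\ot_\bbc[1]$, where $[1]\in K_0(\cla)$ is the class of the unit. Taking the Kasparov product with $y$ gives $y\cdot x=\pm\,x\ot_\bbc([1]\ot_\cla y)$. But $[1]\ot_\cla y$ lies in $KK_1(\bbc,\bbc)=0$.
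\end{proof}

Putting these results together, we arrive at the main theorem.

\begin{thm}\label{main}
Let $G$ be a simply connected simple compact Lie group of rank $r$ and dimension $d$, and let $0<q<1$.
\begin{enumerate}
\item The classes of the equivariant spectral triples on $G_q$, of all multiplicities and both parities, form a subgroup $\cle$ of $K^r(\cla)$, and $\deg:\cle\to\bbz$ is an isomorphism.
\item Every element of $\cle$ is the class of a $d$-summable equivariant spectral triple of multiplicity $\min(r,2)$.
\item No equivariant spectral triple is $p$-summable for $p<d$. If $r\geq2$, every equivariant spectral triple of multiplicity one has class zero.
\end{enumerate}
\end{thm}
\begin{proof}
In an exterior algebra, the elements annihilated by all the generators are those of top degree. By (C) and proposition~\ref{integral}, all equivariant classes therefore lie in one infinite cyclic subgroup $\cle$ of $K^r(\cla)$.

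Every integer is the degree of a $d$-summable equivariant triple of multiplicity $\min(r,2)$. For $r\geq2$ this follows from theorems~\ref{exist} and~\ref{index}. For $r=1$ it is proved in section~4 of \cite{cp1}; the choice of left or right there is immaterial, since $C(SU_q(2))$ has an automorphism reversing the coproduct. So $\deg$ maps $\cle$ onto $\bbz$, hence bijectively, and parts~1 and~2 follow. Part~3 is contained in proposition~\ref{char} and theorem~\ref{sign}.
\end{proof}

\begin{rmrk}
The group $K^r(\cla)$ has rank $2^{r-1}$. So $SU_q(2)$ is the only case in which every class has an equivariant representative. Also, by \cite{nt2} the class of the Neshveyev--Tuset operator corresponds to the fundamental class of $G$, and is therefore indivisible. As it lies in $\cle$, it equals $\pm[D_\varphi]$ for $\deg\varphi=1$.
\end{rmrk}

\section{The case $q=1$}

We now ask how much of this survives for the classical group. Here $\clh=L_2(G)$, and the equivariant operators are those commuting with left translations. We will attach a symbol to an arbitrary equivariant $D$. If the symbol is safely invertible on large spheres, it determines the class of $D$, and small matrices cannot carry a nonzero class. If it is not, then $D$ has too many small eigenvalues.

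Identify the Lie algebra $\g$ of $G$ with $\bbr^d$ by an invariant inner product. In a unitary representation $\exp x$ acts as $e^{ix\cdot X}$, with self-adjoint generators $X=(X_1,\ldots,X_d)$. On $\clh$ we use right translations. For $\xi\in\g$, write $\|(X-\xi)\phi\|^2=\sum_j\|(X_j-\xi_j)\phi\|^2$ and $\langle\xi\rangle=1+|\xi|$. Let $t_\lambda^2$ be the value of $\sum X_j^2$ on $V_\lambda$. We scale the inner product so that $t_\lambda\geq\ell(\lambda)$. By the triangle inequality, $|t_\nu-t_\lambda|\leq C_V$ whenever $V_\nu\subset V\ot V_\lambda$, and
\begin{equation}\label{radius}
\bigl|t_\lambda-|\xi|\bigr|\,\|\phi\|\leq\|(X-\xi)\phi\|\qquad(\phi\in V_\lambda).
\end{equation}

Fix an equivariant spectral triple of multiplicity $N$, with operator $D$. Constants may depend on $D$. The quantity $\sup_\lambda\nabla_VD(\lambda)$ is subadditive under tensor products of $V$ and does not increase on passing to submodules. So it is at most $Ct_\mu$ for $V=V_\mu$. Hence, for all modules $V,V'$,
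\begin{equation}\label{lip}
\|(D_{V\ot V'}-1\ot D_{V'})w\|\leq C\|(X\ot1)w\|\qquad(w\in V\ot V'\ot\bbc^N).
\end{equation}
By truncation of Peter--Weyl expansions, this extends to products of smooth vectors when some tensor factors are $\clh$.

We will test $D$ on wave packets, in the spirit of \cite{cf}. Fix a real function $\chi\in C_c^\infty(\g)$ of $L_2$-norm one, supported near $0$, and let $\mathcal J$ be the density of Haar measure in exponential coordinates. For $t\geq1$ and $|\xi|\leq2t$, define a unit vector of $\clh$ by
\[
\psi_{t,\xi}(\exp x)=t^{d/4}\chi(\sqrt t\,x)\,e^{i\xi\cdot x}\mathcal J(x)^{-1/2}.
\]
In these coordinates $X_j$ is $-i\partial/\partial x_j$ plus a vector field with coefficients $O(|x|)$. Therefore
\begin{equation}\label{packet}
\|(X-\xi)\psi_{t,\xi}\|=\|(X+\xi)\overline{\psi_{t,\xi}}\|\leq C\sqrt t .
\end{equation}

\begin{lmma}\label{symbol}
There is a Lipschitz map $\sigma$ from $\g$ to the self-adjoint $N\times N$ matrices, with odd values if the triple is even, such that
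\[
\|(D_V-\sigma(\xi))\phi\|\leq C\bigl(\|(X-\xi)\phi\|+\langle\xi\rangle^{1/2}\|\phi\|\bigr)
\]
for all $\xi\in\g$ and all smooth $\phi\in V\ot\bbc^N$, where $V$ is any module or $\clh$.
\end{lmma}
\begin{proof}
Let $\psi=\psi_{\langle\xi\rangle,\xi}$, and let $\sigma_0(\xi)$ be the compression of $D$ to $\psi\ot\bbc^N$. Apply $D_{V\ot\clh\ot\clh}$ to $\phi\ot\bar\psi\ot\psi$. By (\ref{lip}), the result is within $C\|X(\phi\ot\bar\psi)\|$ of what one gets by letting $D$ act only on the third factor and $\bbc^N$. Since $q=1$, permutations of tensor factors are intertwiners. So the result is also within $C\|X(\bar\psi\ot\psi)\|\,\|\phi\|$ of $D_V\phi\ot\bar\psi\ot\psi$. Now
\[
X(\phi\ot\bar\psi)=(X-\xi)\phi\ot\bar\psi+\phi\ot(X+\xi)\bar\psi ,
\]
and similarly for $\bar\psi\ot\psi$. Using (\ref{packet}) and taking the partial inner product with $\bar\psi\ot\psi$, we get the stated inequality for $\sigma_0$.

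Apply it at both $\xi$ and $\xi'$ to vectors in $\psi\ot\bbc^N$. This gives
\[
\|\sigma_0(\xi)-\sigma_0(\xi')\|\leq C\bigl(|\xi-\xi'|+\langle\xi\rangle^{1/2}+\langle\xi'\rangle^{1/2}\bigr).
\]
Choose a maximal subset of $\g$ whose distinct points satisfy $|\xi-\xi'|\geq\langle\xi\rangle^{1/2}+\langle\xi'\rangle^{1/2}$. On this set $\sigma_0$ is Lipschitz. Extend it, one real coordinate at a time, to a Lipschitz map $\sigma$ on $\g$. By maximality each $\xi$ is within $C\langle\xi\rangle^{1/2}$ of the set, so $\|\sigma(\xi)-\sigma_0(\xi)\|\leq C\langle\xi\rangle^{1/2}$.
\end{proof}

Given $M>0$, call a radius $R\geq1$ {\bf $M$-good} if all eigenvalues of $\sigma(\xi)$ have modulus at least $M\sqrt R$ whenever $|\xi|=R$.

\begin{lmma}\label{count}
If, for some $M$, the set of $M$-good radii is bounded, then $\cln_D(s)\geq cs^{d+1}$ for large $s$.
\end{lmma}
\begin{proof}
Let $t$ be large. For each integer $0\leq k\leq\sqrt t$, choose $\xi_k$ of length $t+k\sqrt t$ and a unit vector $w_k\in\bbc^N$ with $\|\sigma(\xi_k)w_k\|\leq M\sqrt{2t}$. Put $\phi_k=\psi_{t,\xi_k}\ot w_k$. By lemma~\ref{symbol} and (\ref{packet}), $\|D\phi_k\|\leq C_1\sqrt t$ with $C_1$ independent of $t$. The decay of the Fourier transform of $\chi^2$ gives $|\langle\phi_k,\phi_l\rangle|\leq C(1+|k-l|)^{-2}$.

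The $\phi_k$ are supported in a ball of radius $Ct^{-1/2}$, which has at least $ct^{d/2}$ disjoint left translates. Translating the $\phi_k$, we get at least $ct^{(d+1)/2}$ unit vectors $\phi$ with $\|D\phi\|\leq C_1\sqrt t$, whose Gram matrix has norm at most $C$. Let $Q$ be the spectral projection of $D$ for $[-2C_1\sqrt t,2C_1\sqrt t]$. Each of these vectors has $\|Q\phi\|^2\geq3/4$, while $\sum\|Q\phi\|^2\leq C\,\mathrm{Tr}\,Q$. The lemma follows.
\end{proof}

For the other case we must pass from symbols back to operators, and we use a version of anti-Wick quantization. Let $f$ be a radial Gaussian on $\g$ of $L_2$-norm one, and $f_t(x)=t^{d/4}f(\sqrt t\,x)$. For a module $V$, define an isometry $B_{V,t}:V\to L_2(\g,V)$ by
\[
(B_{V,t}\phi)(\xi)=(2\pi)^{-d/2}\int e^{-i\xi\cdot x}f_t(x)\,e^{ix\cdot X}\phi\,dx .
\]
Put $B_\lambda=B_{V_\lambda,t_\lambda}$, using $t=1$ for $\lambda=0$. A bounded measurable matrix function $a$ on $\g$ defines an equivariant operator $\Op(a)_\lambda=B_\lambda^*aB_\lambda$, of norm at most $\|a\|_\infty$.

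\begin{lmma}\label{op}
Let $\lambda\neq0$, $t=t_\lambda$ and $B=B_\lambda$. Then
\begin{enumerate}
\item $\nabla_V\Op(a)(\lambda)\leq C_V\|a\|_\infty/\sqrt t$;
\item $\|(|\xi|-t)B\|\leq C\sqrt t$ and $\|\sigma B-BD_\lambda\|\leq C\sqrt t$;
\item $\|aB-B\Op(a)_\lambda\|\leq C\Lip(a)\sqrt t$ if $a$ is bounded and Lipschitz.
\end{enumerate}
\end{lmma}
\begin{proof}
On $V\ot V_\lambda$, consider the isometry that is $B_\nu$ on each summand $V_\nu$. It differs from $B_{V\ot V_\lambda,t}$ by at most $C_V/t$, since $\|df_t/dt\|_2=C/t$. By Plancherel's theorem, $B_{V\ot V_\lambda,t}$ differs from $1\ot B$ by at most $C_V\|\,|x|f_t\|_2\leq C_V/\sqrt t$. This gives part~1.

On $V_\lambda$ we have $\|[X_j,X_k]\|\leq Ct$. By Duhamel's formula, $-i\partial e^{ix\cdot X}/\partial x_j$ is within $Ct|x|$ of both $X_je^{ix\cdot X}$ and $e^{ix\cdot X}X_j$. As $\|\partial f_t/\partial x_j\|_2\leq C\sqrt t$, integration by parts gives
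\begin{equation}\label{xi}
\|\xi_jB-X_jB\|\leq C\sqrt t,\qquad\|\xi_jB-BX_j\|\leq C\sqrt t .
\end{equation}
Now suppose that an operator $Y$ on $V_\lambda\ot\bbc^N$ and a matrix function $a$ satisfy, for all $x$, $\xi$ and $\phi$,
\begin{equation}\label{hyp}
\|[Y,e^{ix\cdot X}]\|\leq Lt|x|,\qquad\|(Y-a(\xi))\phi\|\leq L\bigl(\|(X-\xi)\phi\|+\sqrt t\,\|\phi\|\bigr).
\end{equation}
The first inequality gives $\|YB-BY\|\leq CL\sqrt t$. Apply the second to the vectors $(B\phi)(\xi)$, square, and integrate. With (\ref{xi}) this gives $\|(Y-a)B\|\leq CL\sqrt t$. Thus (\ref{hyp}) implies $\|aB-BY\|\leq CL\sqrt t$. We check (\ref{hyp}) in three cases.

For $Y=t$ and $a=|\xi|$, it follows from (\ref{radius}).

For $Y=D_\lambda$ and $a=\sigma$, the second inequality follows from lemma~\ref{symbol} and (\ref{radius}), since $\langle\xi\rangle^{1/2}\leq\sqrt{1+t}+\bigl||\xi|-t\bigr|$. For the first, let $V$ be the adjoint module. The operator $Z=\sum X_j\ot X_j$ on $V\ot V_\lambda$ is an intertwiner of norm at most $Ct$. It commutes with $D_{V\ot V_\lambda}$, so $\|[Z,1\ot D_\lambda]\|\leq Ct$. The $X_j$ are linearly independent on $V$, so $\|[X_j,D_\lambda]\|\leq Ct$. This proves part~2.

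Finally let $Y=\Op(a)_\lambda$. For fixed $\xi'$,
\[
\|(Y-a(\xi'))\phi\|\leq\|(a-a(\xi'))B\phi\|\leq\Lip(a)\,\|\,|\xi-\xi'|B\phi\|,
\]
and (\ref{xi}) gives the second inequality with $L=C\Lip(a)$. Since $f$ is radial, conjugating $Y$ by $e^{ix\cdot X}$ replaces $a$ by $a\circ\mathrm{Ad}(\exp(-x))$. This changes $a(\xi)$ by at most $C\Lip(a)|x||\xi|$, and $\|\,|\xi|B\|\leq Ct$ by part~2. So the first inequality holds too, and part~3 follows.
\end{proof}

\begin{ppsn}\label{vanish}
Let $N<2\lfloor d/2\rfloor$. There is an $M$ such that, if the set of $M$-good radii is unbounded, then $[D]=0$.
\end{ppsn}
\begin{proof}
\emph{Step 1: homogeneous symbols.} Let $a$ be a function on the unit sphere $S^{d-1}$ of $\g$, with Lipschitz constant $L$, whose values are self-adjoint unitaries (odd in the even case). Extend it homogeneously of degree zero. For $t=t_\lambda$, the function $a_t=\min(1,2|\xi|/t)\,a$ has Lipschitz constant at most $C(1+L)/t$, and $\|a(\xi)-a_t(\xi)\|\leq2\bigl||\xi|-t\bigr|/t$. Since $1-\Op(a)_\lambda^2=B_\lambda^*a\,(aB_\lambda-B_\lambda\Op(a)_\lambda)$, lemma~\ref{op} gives
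\begin{equation}\label{square}
\|1-\Op(a)_\lambda^2\|\leq C(1+L)/\sqrt{t_\lambda}.
\end{equation}
By this and lemma~\ref{op}(1), $\Op(a)$ defines a Fredholm module. By uniform approximation the same holds for continuous $a$. Its class is additive and homotopy invariant in $a$, and is zero for constant $a$. So it depends only on the class of $a$ in $\widetilde K^0(S^{d-1})$ in the odd case, or in $K^1(S^{d-1})$ in the even case.

If $a$ has size $N<2k$, where $k=\lfloor d/2\rfloor$, this class is zero. In the odd case the group vanishes unless $d=2k+1$, and is then detected by the Chern class $c_k$; but one of the two complementary eigenbundles of $a$ has rank less than $k$. In the even case the group vanishes unless $d=2k$, and is then $\bbz$; but $\pi_{2k-1}(U(N/2))$ is finite. Hence $[\Op(a)]=0$.

\emph{Step 2: comparison on a shell.} Let $R$ be $M$-good. Put $Y(\xi)=\sigma(R\xi/|\xi|)$, $a=\sgn Y$ and $S=\sgn D$. Constants below do not depend on $M$ or $R$. We use the following fact. If $Y_1,Y_2$ are bounded self-adjoint operators with no spectrum in $(-g,g)$, then
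\[
\|(\sgn Y_1)B-B\sgn Y_2\|\leq\|Y_1B-BY_2\|/g
\]
for every bounded $B$. It follows from $\sgn y=\pi^{-1}\,\mathrm{p.v.}\!\int(y+is)^{-1}ds$ and the resolvent identity.

In particular $a$ has Lipschitz constant at most $C\sqrt R/M$ on the unit sphere. By (\ref{square}),
\begin{equation}\label{s1}
\|1-\Op(a)_\lambda^2\|\leq C(M^{-1}+R^{-1/2})\qquad(t_\lambda\geq R).
\end{equation}
Next let $R\leq t_\lambda\leq R+\sqrt R$. We have $\|Y(\xi)-\sigma(\xi)\|\leq C\bigl||\xi|-R\bigr|$, so lemma~\ref{op}(2) gives $\|YB_\lambda-B_\lambda D_\lambda\|\leq C\sqrt R$. For $M$ large, $D_\lambda$ therefore has no eigenvalue of modulus below $M\sqrt R/2$, and
\begin{equation}\label{s2}
\|\Op(a)_\lambda-S_\lambda\|\leq\|aB_\lambda-B_\lambda S_\lambda\|\leq C/M\qquad(R\leq t_\lambda\leq R+\sqrt R).
\end{equation}

\emph{Step 3: gluing.} We argue as in relative index theory. Let $\theta_\lambda$ be $0$ for $t_\lambda\leq R$, $\pi/2$ for $t_\lambda\geq R+\sqrt R$, and linear in $t_\lambda$ in between. On two copies of $\clh\ot\bbc^N$, the second with the opposite grading in the even case, put
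\[
T=\cos\theta\begin{pmatrix}0&1\\1&0\end{pmatrix}+\sin\theta\begin{pmatrix}\Op(a)&0\\0&-S\end{pmatrix}.
\]
This is a finite rank perturbation of $\Op(a)\oplus(-S)$, so by step~1 it represents $-[D]$. The cross terms in $T^2$ are $\cos\theta\sin\theta\,(\Op(a)-S)$. By (\ref{s1}) and (\ref{s2}), we can fix $M$ so that $\|T^2-1\|\leq1/2$ for all large $M$-good $R$.

By (\ref{leibniz}) and lemma~\ref{op}(1),
\[
\sup_\lambda\nabla_VT(\lambda)\leq C_VR^{-1/2}+\sup_{t_\lambda\geq R}\nabla_VS(\lambda).
\]
The right side tends to zero as $R\to\infty$, because $S$ has compact commutators with $\cla$. So, as $R\to\infty$ through $M$-good radii, $\|[T,x]\|\to0$ for each $x\in\cla$. The same is then true of the self-adjoint unitary $\sgn T$, which also represents $-[D]$. The operator that computes its pairing with a fixed projection or unitary over $\cla$ is therefore invertible for large $R$. Thus $[D]$ pairs trivially with $K$-theory. As $K^*(G)$ is free (\cite{ho}), the universal coefficient theorem gives $[D]=0$.
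\end{proof}

Lemma~\ref{count} and proposition~\ref{vanish} lead to the following theorem.

\begin{thm}\label{classical}
Let $q=1$. An equivariant spectral triple with nonzero $K$-homology class and multiplicity less than $2\lfloor d/2\rfloor$ is not $p$-summable for any $p<d+1$. On the other hand, the fundamental class of $G$ is represented by a $d$-summable equivariant spectral triple of multiplicity $2\lfloor d/2\rfloor$.
\end{thm}
\begin{proof}
Under the first hypothesis, proposition~\ref{vanish} shows that the $M$-good radii are bounded for some $M$, and lemma~\ref{count} applies.

For the second statement let $k=\lfloor d/2\rfloor$. The stabilization maps $\pi_{2k-1}(U(k))\to\pi_{2k-1}(U)$ and $\pi_{2k}(\mathrm{Gr}_k(\bbc^{2k}))\to\pi_{2k}(BU)$ are onto. So there is a smooth function $a$ on $S^{d-1}$, with values in self-adjoint unitaries of size $2k$ (odd if $d$ is even), which is stably homotopic to the Clifford symbol. Take a first order pseudodifferential operator (odd if $d$ is even) whose principal symbol, in the left trivialization of $T^*G$, is $|\xi|a(\xi/|\xi|)$. Symmetrize it and average it over left translations. The principal symbol does not change, so the result is self-adjoint, elliptic and equivariant. It is $d$-summable by Weyl's law. Its class depends only on the stable homotopy class of the principal symbol, so is that of the Dirac operator.
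\end{proof}

\begin{rmrk}
For $SU(2)$ the bound $d+1$ is the bound 4 of \cite{cp1}, which is shown there to be attained. We have not determined whether $d+1$ is attained in higher rank. The threshold $2\lfloor d/2\rfloor$ for the multiplicity is exact for every $G$.
\end{rmrk}

\end{document}
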